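\documentclass{amsart}

\usepackage{amsmath,amssymb,enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Rapid growth of products of arbitrary subsets in finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $B$ be arbitrary subsets of a finite simple group $G$ of Lie type, with $|A|=|G|^{\alpha}$ and $B$ not too large. We prove that $|AB^{g}|\geq|A||B|^{1-\alpha-\epsilon}$ for some $g\in G$, and that the exponent $1-\alpha$ is best possible. For these groups this strengthens a theorem of Dona, Mar\'oti, Pyber and proves the fast growth conjecture of Gill, Lifshitz, Pyber, Szab\'o. For alternating groups we show that both the theorem and the conjecture are false as stated. We prove substitutes for them, one of which settles the remaining case of the asymmetric growth conjecture.
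\end{abstract}
\maketitle

\section{Introduction}

Let $A$ and $B$ be non-empty subsets of a finite simple non-abelian group $G$. How close $|AB|$ must be to $|A||B|$, if $B$ may be replaced by a conjugate $B^{g}=g^{-1}Bg$, is a basic question on growth in groups. It underlies the conjecture of Liebeck, Nikolov, and Shalev \cite{LNS} that $G$ is a product of $O(\log|G|/\log|B|)$ conjugates of $B$ whenever $|B|\geq2$, which was proved in \cite{GLPS,Lifshitz}.

The strongest estimates so far concern \textit{normal} subsets, that is, subsets closed under conjugation. Gill, Pyber, Short, and Szab\'o \cite[Proposition 5.2]{GPSSz} showed that for every $\gamma>0$ there is $\epsilon>0$ such that $|AB|\geq|A||B|^{\epsilon}$ when $|A|\leq|G|^{1-\gamma}$ and $B$ is normal. Now let $\epsilon>0$ be given, let $\delta$ be small in terms of $\epsilon$, and let $|A|,|B|\leq|G|^{\delta}$. Liebeck, Schul, and Shalev \cite[Theorem 1.3]{LSS} obtained $|AB|\geq(|A||B|)^{1-\epsilon}$ when both sets are normal. The main theorem of Dona, Mar\'oti, and Pyber \cite[Theorem 1.1]{DMP} states that $|AB|\geq|A||B|^{1-\epsilon}$ when just $B$ is normal.

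Gill, Lifshitz, Pyber, and Szab\'o conjectured that the first and the third of these statements hold for a suitable conjugate of an arbitrary set $B$. These are their \textit{asymmetric growth conjecture} and their \textit{fast growth conjecture} \cite[Conjectures 1.13 and 1.14]{GLPS}. They verified the second one for groups of bounded rank, and for sets of size at most $q^{r/4}$ in classical groups of rank $r$ over $\mathbb{F}_{q}$. Lifshitz \cite[Theorem 1.4]{Lifshitz} proved the first one for groups of Lie type, with exponent $c\gamma$ for a small absolute constant $c>0$, and it was left open for alternating groups.

Our main result needs no normality, allows $A$ to have any size, and has the optimal exponent.

\begin{theorem}\label{main}
For every $\epsilon>0$ there is $\delta>0$ with the following property. If $A$ and $B$ are non-empty subsets of a finite simple group $G$ of Lie type, with $|A|=|G|^{\alpha}$ and $|B|\leq|G|^{\delta}$, then $|AB^{g}|\geq|A||B|^{1-\alpha-\epsilon}$ for some $g\in G$.
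\end{theorem}

The case of small $\alpha$ is the fast growth conjecture for groups of Lie type. If in addition $B$ is normal, we recover \cite[Theorem 1.1]{DMP} for these groups.

Alternating groups cannot be included. For every $\delta>0$, all large alternating groups contain normal subsets $A$ and $B$ of size at most $|G|^{\delta}$, with $|B|$ unbounded, such that $|AB|=O_{\delta}(|A||B|^{1/2})$; see Proposition \ref{counter}. Thus \cite[Theorem 1.1]{DMP} (we refer throughout to the version of January 2024) and the fast growth conjecture are both false for alternating groups. The following holds instead.

\begin{theorem}\label{alt}
There is an absolute constant $C$, and for every $\epsilon>0$ there are $\delta>0$ and $N$, with the following property. Let $G=\Alt(n)$ with $n\geq N$, and let $A$ and $B$ be non-empty subsets of $G$ with $|A|=|G|^{\alpha}$. Then each of the following holds for some $g\in G$.
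\begin{enumerate}[\rm(i)]
\item $|AB^{g}|\geq|A||B|^{(1-\alpha)/2-\epsilon}$.
\item $|AB^{g}|\geq|A||B|^{1-\alpha}(\log n)^{-Cn}$.
\item $|AB^{g}|\geq|A|^{1-n^{-\delta}}|B|^{1-\epsilon}$, provided that $|A|,|B|\leq|G|^{\delta}$.
\end{enumerate}
\end{theorem}

Part (i) gives the asymmetric growth conjecture for alternating groups, groups of bounded order having been dealt with in \cite[Section 2]{GLPS}. Part (iii) and Theorem \ref{main} extend the theorem of Liebeck, Schul, and Shalev to arbitrary sets.

\begin{corollary}\label{all}
For every $\epsilon>0$ there is $\delta>0$ such that any two non-empty subsets $A,B$ of size at most $|G|^{\delta}$ in a finite simple non-abelian group $G$ satisfy $|AB^{g}|\geq(|A||B|)^{1-\epsilon}$ for some $g\in G$.
\end{corollary}

By \cite[Theorem 1.3]{GLPS}, $G$ is a product of $O_{\delta}(1)$ conjugates of any set of size at least $|G|^{\delta}$. So for every $A$, either $|AA^{g}|\geq|A|^{2-\epsilon}$ for some $g$, or $G$ is a product of $O_{\epsilon}(1)$ conjugates of $A$. This is the Skew Product Theorem of \cite{GLPS} with the optimal exponent $2$ in place of $3/2$.

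The examples in Section \ref{examples} show that the exponent $1-\alpha$ is best possible in Theorem \ref{main} and in Theorem \ref{alt}(ii), and that the exponent in Theorem \ref{alt}(i) is best possible as $\alpha\to0$. We do not determine the best exponent in (i) for other $\alpha$, nor whether the bound on $|B|$ in Theorem \ref{main} is needed in large rank.

Logarithms are natural and maps are composed from right to left. In probabilistic statements $g$ is a uniformly random element of $G$, so that $|AB^{g}|$ and $|AgB|$ have the same distribution.

\section{Bounding products of small sets in alternating groups}

Our aim in this section is to show that, for small subsets $A$ and $B$ of an alternating group, much of a random element $Y\in B$ can be recovered from $g$ and $XgY$, where $X\in A$ is unknown. We write $H$ for Shannon entropy and $I$ for mutual information.

For a non-empty subset $A$ of any finite group $G$ and for $c\in G$, put
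$$p_{A}(c)=\Prob(Xgcg^{-1}\in A)=\frac{|\{(x,x')\in A\times A:x^{-1}x'\in c^{G}\}|}{|A||c^{G}|},$$
where $X$ is uniform in $A$ and independent of $g$. The following estimate is standard. Characters are split in the same way in \cite[Section 3]{Lifshitz}.

\begin{lemma}\label{spectral}
For every set $\Sigma$ of irreducible characters of a finite group $G$ we have
$$p_{A}(c)\leq\frac{|A|}{|G|}\sum_{\chi\in\Sigma}\chi(1)^{2}+\max_{\chi\notin\Sigma}\frac{|\chi(c)|}{\chi(1)}.$$
\end{lemma}

\begin{proof}
Let $P_{\chi}$ be the orthogonal projection onto the $\chi$-isotypic component of the right regular representation. Averaging over $c^{G}$ acts on this component as the scalar $\chi(c)/\chi(1)$, so $|A|p_{A}(c)=\sum_{\chi}\langle P_{\chi}1_{A},1_{A}\rangle\chi(c)/\chi(1)$. The inner products are non-negative and add up to $|A|$. The entries of $P_{\chi}$ have absolute value at most $\chi(1)^{2}/|G|$, whence $\langle P_{\chi}1_{A},1_{A}\rangle\leq|A|^{2}\chi(1)^{2}/|G|$.
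\end{proof}

For the rest of the section let $G=\Alt(n)$. Suppose that $c\in G$ moves $s$ points and has $t$ non-trivial cycles, so that $t\leq s/2$. An element of its centralizer is determined by its action on the fixed points of $c$ and on one point of each non-trivial cycle. As $n!/(n-s)!\geq(n/e)^{s}$, we get
\begin{equation}\label{class}
|c^{G}|\geq\frac{n!}{2(n-s)!\,n^{t}}\geq\frac{n^{s-t}}{2e^{n}}.
\end{equation}
Let $\ell(c)=s-t$ denote the least number of transpositions with product $c$. We use the following bound of F\'eray and \'Sniady \cite[Theorem 1]{FS}.

\begin{lemma}\label{FS}
There is a constant $a\geq1$ such that, if the Young diagram of an irreducible character $\chi$ of $\Sym(n)$ has at most $m$ rows and at most $m$ columns, and $\ell(c)\leq m$, then $|\chi(c)|/\chi(1)\leq(am/n)^{\ell(c)}$.
\end{lemma}

\begin{lemma}\label{stay}
For every $0<\kappa<1$ there is $\delta_{0}>0$ such that the following holds for all large $n$. If $|A|\leq|G|^{\delta_{0}}$ and $c\in G$ moves $s$ points, then $p_{A}(c)\leq\kappa^{s}$. If moreover $s\geq\kappa n$, then $p_{A}(c)\leq|G|^{-2\delta_{0}}$.
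\end{lemma}

\begin{proof}
Put $\rho=\kappa^{2}/(4a)$ and $\delta_{0}=\rho/8$. If $s\geq\rho n$, then (\ref{class}) gives $p_{A}(c)\leq|A|/|c^{G}|\leq n^{-\rho n/4}$, and both bounds follow.

Let $0<s<\rho n$. Then $c^{G}$ is a class of $\Sym(n)$. We apply Lemma \ref{spectral} in $\Sym(n)$, where $\Sigma$ consists of the characters whose diagram has more than $\rho n$ rows or more than $\rho n$ columns. Since $s/2\leq\ell(c)\leq s$, the second term is at most $(a\rho)^{s/2}=(\kappa/2)^{s}$ by Lemma \ref{FS}. By the Robinson--Schensted correspondence, $\sum_{\chi\in\Sigma}\chi(1)^{2}$ is at most the number of permutations with a monotone subsequence of length $m=\lceil\rho n\rceil$, which is at most $2\binom{n}{m}n!/m!$. So the first term is at most $2^{n+1}|A|/m!\leq n^{-\rho n/2}\leq(\kappa/2)^{s}$.
\end{proof}

The main step is the case where $Y$ moves few points. The greedy encoding in the proof is in the spirit of the algorithm of Kleitman and Winston \cite{KW}.

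\begin{lemma}\label{decode}
For every $0<\eta<1/2$ there is $C_{\eta}$ with the following property. Let $n\geq10$, let $|A|\leq|G|^{\eta^{2}}$, and let $D\subseteq G$ consist of permutations moving exactly $s\leq n/4$ points. Let $X,g,Y$ be independent, with $X$ uniform in $A$ and $Y$ having any distribution on $D$, and put $Z=XgY$. Then
$$H(Y\mid Z,g)\leq C_{\eta}s+10\eta\log|D|+\min\Big\{\frac{1}{2}\log|D|,\ 2n^{-\eta}\log|A|\Big\}.$$
\end{lemma}

\begin{proof}
We may assume that $s>0$. By an \textit{arc} we mean a pair $(j,i)$ of distinct points. We identify each $y\in D$ with the set of its $s$ arcs $(j,y(j))$.

We first construct a test for the arcs of $Y$. Put $r=\lfloor n/2\rfloor$. Given $(X,g,Y)$, let $R$ be a uniformly random set of $r$ fixed points of $Y$. Then
\begin{equation}\label{reveal}
I(Y;R\mid Z,g)\leq H(R)-H(R\mid X,g,Y)\leq\log\binom{n}{r}-\log\binom{n-s}{r}\leq s\log4.
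\end{equation}
The set $\Omega=g(R)$ is a uniformly random $r$-set, independent of $(X,Y,R)$. Among the elements of $A$ which agree with $X$ on $\Omega$, let $M(v,w)$ be the proportion sending $v$ to $w$. Since $X(g(j))=Z(j)$ for $j\in R$, the function $M$ is determined by $(Z,g,R)$. Put
$$\Lambda=-\sum_{v\notin\Omega}\log M(v,X(v)).$$
Let $h_{i}$ be the average of $H(X(v_{i})\mid X(v_{1}),\ldots,X(v_{i-1}))$ over all orderings $v_{1},\ldots,v_{n}$ of the points. As in Han's inequality, $h_{1}\geq\cdots\geq h_{n}$ and $\sum_{i}h_{i}=\log|A|$. Hence
\begin{equation}\label{han}
\E\Lambda=(n-r)h_{r+1}\leq(r+1)h_{r+1}\leq\log|A|.
\end{equation}

Call a pair of points $(v,v')$ \textit{likely} if $M(v,X(v'))\geq n^{-\eta}$. At most $\Lambda/(\eta\log n)$ of the pairs $(v,v)$ are not likely. A likely pair with $v\neq v'$ has both points outside $\Omega$, and the number $L$ of such pairs satisfies
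\begin{equation}\label{likely}
L\leq n^{\eta}\sum_{v\notin\Omega}\big(1-M(v,X(v))\big)\leq n^{\eta}\min\{n,\Lambda\}.
\end{equation}
Say that the arc $(j,i)$ \textit{passes} if $M(g(i),Z(j))\geq n^{-\eta}$, and that it \textit{fails} otherwise. This is decided by $(Z,g,R)$, and the arc passes exactly when $(g(i),g(Y(j)))$ is likely.

Given $(X,Y,R,\Omega)$, the element $g$ sends any two distinct points outside $R$ to a uniformly random pair of distinct points outside $\Omega$. So an arc of $Y$ fails with probability at most $\Lambda/(\eta(n-r)\log n)$, and any other arc passes with probability at most $L/((n-r)(n-r-1))$. Now $\Lambda$ is independent of $Y$ and $\log|A|\leq\eta^{2}n\log n$. By (\ref{han}) and (\ref{likely}), for every arc $f$ and every value $y$ of $Y$,
\begin{equation}\label{test}
\begin{aligned}
\Prob(f\text{ fails}\mid Y=y)&\leq2\eta&&\text{if }f\in y,\\
\Prob(f\text{ passes}\mid Y=y)&\leq5n^{\eta-1}&&\text{if }f\notin y.
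\end{aligned}
\end{equation}

Next we encode the elements of $D$. Given a family $\mathcal{F}$ of non-empty sets of arcs, fix a list of arcs $f_{1},f_{2},\ldots$ in which each $f_{m}$ lies in as many as possible of the members of $\mathcal{F}$ avoiding $f_{1},\ldots,f_{m-1}$. The list stops as soon as every member contains a listed arc. Let $\mathcal{F}_{m}$ consist of the members whose first listed arc is $f_{m}$. Then $|\mathcal{F}_{1}|\geq|\mathcal{F}_{2}|\geq\cdots$, so $|\mathcal{F}_{m}|\leq|\mathcal{F}|/m$. Starting with $\mathcal{F}=D$, let $\tau_{1}$ be the index with $Y\in\mathcal{F}_{\tau_{1}}$, and put $e_{1}=f_{\tau_{1}}$. Delete $e_{1}$ from all members of $\mathcal{F}_{\tau_{1}}$ and repeat with the resulting family. This orders the arcs of $Y$ as $e_{1},\ldots,e_{s}$, where $e_{i}$ has position $\tau_{i}$ in a list determined by $e_{1},\ldots,e_{i-1}$, and
$$\tau_{i}\leq n^{2},\qquad\tau_{1}\cdots\tau_{s}\leq|D|.$$
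Let $P_{i}$ be the set of arcs preceding $e_{i}$ in the $i$-th list. All these data depend on $Y$ only. An arc of $P_{i}$ occurs in some member of the $i$-th family, so it is none of $e_{1},\ldots,e_{i-1}$, and it occurs in no member of a later family. Thus the sets $P_{i}$ are pairwise disjoint and contain no arc of $Y$.

Let $\pi_{i}$ be the number of arcs in $P_{i}$ which pass. Put $\sigma_{i}=1+\pi_{i}$ if $e_{i}$ passes, and $\sigma_{i}=\tau_{i}$ if $e_{i}$ fails. Given $(Z,g,R)$, we can recover $e_{1},\ldots,e_{s}$ in turn from the $\sigma_{i}$ and the $s$ bits recording which $e_{i}$ pass. By Gibbs' inequality, any random positive integer $\sigma$ has $H(\sigma)\leq(1+\eta)\E\log\sigma+\log\zeta(1+\eta)$. Together with (\ref{test}) this gives
\begin{equation}\label{code}
H(Y\mid Z,g,R)\leq s\log(2\zeta(1+\eta))+(1+\eta)(2\eta\log|D|+\Pi),
\end{equation}
where $\Pi=\E\sum_{i}\log(1+\pi_{i})$.

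We bound $\Pi$ in two ways. By (\ref{test}) and Jensen's inequality,
\begin{equation}\label{jensen}
\E(\log(1+\pi_{i})\mid Y)\leq\log(1+5\tau_{i}n^{\eta-1}).
\end{equation}
Since $n\geq\tau_{i}^{1/2}$, this is at most $\log6+\frac{1+\eta}{2}\log\tau_{i}$. Therefore
\begin{equation}\label{first}
\Pi\leq s\log6+\frac{1+\eta}{2}\log|D|.
\end{equation}
If $\tau_{i}\leq\sqrt{n}$, then (\ref{jensen}) is at most $\log6$. If $\tau_{i}>\sqrt{n}$, then
$$\log(1+\pi_{i})\leq\log(n^{2\eta}+\pi_{i})\leq4\eta\log\tau_{i}+n^{-2\eta}\pi_{i}.$$
Distinct passing arcs outside $Y$ give distinct likely pairs with $v\neq v'$, so $\sum_{i}\pi_{i}\leq L\leq n^{\eta}\Lambda$. By (\ref{han}),
\begin{equation}\label{second}
\Pi\leq s\log6+4\eta\log|D|+n^{-\eta}\log|A|.
\end{equation}
As $H(Y\mid Z,g)$ is the sum of the left-hand sides of (\ref{reveal}) and (\ref{code}), the lemma follows from (\ref{first}) and (\ref{second}).
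\end{proof}

To pass to general sets we reveal a random element $U$ close to $Y$. It is chosen by the exponential mechanism of McSherry and Talwar \cite{MT}.

\begin{proposition}\label{small}
For every $\epsilon>0$ there is $\delta>0$ such that, if $n$ is large in terms of $\epsilon$ and $A,B$ are non-empty subsets of $G=\Alt(n)$ of size at most $|G|^{\delta}$, then
$$\E\log|AB^{g}|\geq\log|A|+(1-\epsilon)\log|B|-\min\Big\{\frac{1}{2}\log|B|,\ n^{-\delta}\log|A|\Big\}.$$
\end{proposition}

\begin{proof}
We may assume that $\epsilon<1$ and $|B|\geq2$. Put $\eta=\epsilon/15$. Choose $\lambda>0$ with $-\log(1-e^{-\lambda})\leq\eta/2$, then $\theta>0$ with $(4+C_{\eta}+\lambda)\theta\leq\eta$, and then $0<\kappa<1$ such that $2\kappa$ and $1/\log(1/\kappa)$ are at most $\theta\eta$. Let $\delta=\min\{\delta_{0},\eta^{2}\}$, with $\delta_{0}$ as in Lemma \ref{stay}. Write $\beta=\log|B|>1/2$ and $m=\min\{\beta,n\}$.

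Let $X,g,Y$ be independent and uniform in $A,G,B$, and put $Z=XgY$. Then
\begin{equation}\label{entropy}
\E\log|AgB|\geq H(Z\mid g)=\log|A|+\log|B|-H(Y\mid Z,g).
\end{equation}

Let $d(y,y')$ be the number of points at which $y$ and $y'$ differ. Let $Y'$ be a conditionally independent copy of $Y$ given $(Z,g)$. We always have $XgYY'^{-1}g^{-1}\in A$, so $\Prob(Y'=y'\mid Y=y)\leq p_{A}(yy'^{-1})$. By Lemma \ref{stay},
$$\E\kappa^{-d(Y,Y')}\leq|B|\qquad\text{and}\qquad\Prob(d(Y,Y')\geq\kappa n)\leq|G|^{-\delta_{0}}\leq\kappa.$$
Using Jensen's inequality for the first of these, we obtain
\begin{equation}\label{close}
\E d(Y,Y')\leq\min\{\beta/\log(1/\kappa),\ 2\kappa n\}\leq\theta\eta m.
\end{equation}

Put $K=\beta/(\theta m)$. For $y\in B$ let $\mu_{y}$ be the distribution on $B$ with $\mu_{y}(u)$ proportional to $e^{-Kd(y,u)}$. Given $(X,g,Y)$, choose $U$ according to $\mu_{Y}$. The triangle inequality gives $\mu_{y}(u)\leq e^{2Kd(y,y')}\mu_{y'}(u)$. The law of $U$ given $(Z,g)$ is the conditional mean of $\mu_{Y'}$. So the convexity of relative entropy and (\ref{close}) yield
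$$I(Y;U\mid Z,g)\leq\E D_{\mathrm{KL}}(\mu_{Y}\,\|\,\mu_{Y'})\leq2K\,\E d(Y,Y')\leq2\eta\beta.$$
Put $S=d(Y,U)$. As $\mu_{y}(u)\leq e^{-Kd(y,u)}$, we have $\E e^{KS}\leq|B|$, whence $\E S\leq\theta m$. In particular $\Prob(S>n/4)\leq4\theta$. Comparison with a geometric distribution gives
$$H(S)\leq\lambda\E S-\log(1-e^{-\lambda})\leq2\eta\beta.$$

Condition on $U=u$ and $S=s$. Then $Z=X(gu)(u^{-1}Y)$, the three factors are independent, the first two are uniform in $A$ and $G$, and the third moves exactly $s$ points. If $s\leq n/4$ we apply Lemma \ref{decode} with $|D|\leq|B|$. Otherwise we bound the conditional entropy of $Y$ by $\beta$. Altogether,
\begin{align*}
H(Y\mid Z,g)&\leq I(Y;U\mid Z,g)+H(S)+H(Y\mid Z,g,U,S)\\
&\leq4\eta\beta+(4+C_{\eta})\theta\beta+10\eta\beta+\min\{\beta/2,\ 2n^{-\eta}\log|A|\}.
\end{align*}
The first three terms add up to at most $\epsilon\beta$, and $2n^{-\eta}\leq n^{-\delta}$ for large $n$. Now apply (\ref{entropy}).
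\end{proof}

\section{Bounding products of large sets in alternating groups}

We keep $G=\Alt(n)$. In this section we prove an estimate which holds for all sets and is useful when $\log|B|$ is much larger than $n\log\log n$.

Call a permutation \textit{$m$-long} if it has no cycle of length $2,\ldots,m$. Fixed points are allowed. The next lemma lets us ignore short cycles, for which (\ref{class}) is weak. Its proof is an instance of the linear algebra method. For $m=2$, sets without long pairs have been studied as sets ``full of flips''; see \cite{Cibulka}.

\begin{lemma}\label{long}
Let $m\geq2$ and $F\subseteq\Sym(n)$. Then $x^{-1}x'$ is $m$-long for at least $m^{-2n}|F|^{2}$ pairs $(x,x')\in F\times F$.
\end{lemma}

\begin{proof}
By Newton's identities there is a diagonal complex $m\times m$ matrix $\Delta$ with $\mathrm{tr}\,\Delta=1$ and $\mathrm{tr}\,\Delta^{i}=0$ for $2\leq i\leq m$. Let $\rho(x)$ be the operator on $(\mathbb{C}^{m})^{\otimes n}$ which permutes the factors according to $x$. Then $\mathrm{tr}(\Delta^{\otimes n}\rho(x))$ is the product of the numbers $\mathrm{tr}\,\Delta^{i}$ over the cycles of $x$, where $i$ is the length of the cycle. This product is $1$ if $x=1$, and $0$ if $x$ is not $m$-long.

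Join distinct $x,x'\in F$ if $x^{-1}x'$ is $m$-long. On an independent set of this graph, the matrix with entries $\mathrm{tr}(\Delta^{\otimes n}\rho(x)^{-1}\rho(x'))$ is the identity, so the operators $\rho(x')$ are linearly independent. Thus independent sets have size at most $m^{2n}$. By Tur\'an's theorem, the average degree plus one is at least $m^{-2n}|F|$.
\end{proof}

\begin{lemma}\label{weights}
For every non-empty $A\subseteq\Sym(n)$ there are $A_{0}\subseteq A$ and $a_{1},\ldots,a_{n}\in[0,1]$ with
$$|A_{0}|\geq(\log n+2)^{-n}|A|,\qquad\sum_{v}a_{v}\leq\frac{\log|A|+n}{\log n},$$
such that for every set $S$ of points, at most $n^{a(S)}$ elements of $A_{0}$ agree with any given permutation outside $S$. Here $a(S)=\sum_{v\in S}a_{v}$.
\end{lemma}

\begin{proof}
For $x\in A$ let $N_{v}(x)$ be the number of elements of $A$ agreeing with $x$ on $\{1,\ldots,v\}$, and put
$$t_{v}(x)=\min\{\lceil\log(N_{v-1}(x)/N_{v}(x))\rceil,\ \log n\}.$$
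Then $\sum_{v}t_{v}(x)\leq\log|A|+n$. Let $A_{0}$ be a largest subset of $A$ on which all the $t_{v}$ are constant, and put $a_{v}=t_{v}/\log n$. Fix the images of $1,\ldots,v-1$. If $t_{v}<\log n$, then each value taken at $v$ by an element of $A_{0}$ with these images is taken by a proportion at least $e^{-t_{v}}$ of the elements of $A$ with these images. So there are at most $n^{a_{v}}$ such values, and this is trivially true if $t_{v}=\log n$. The last assertion follows by choosing the images of $1,\ldots,n$ in turn.
\end{proof}

\begin{proposition}\label{large}
There is an absolute constant $C$ such that, for $n\geq5$ and all non-empty $A,B\subseteq G$ with $|A|\leq|G|^{\alpha}$,
$$\E|AB^{g}|\geq|A||B|^{1-\alpha}(\log n)^{-Cn}.$$
\end{proposition}

\begin{proof}
Apply Lemma \ref{weights} to $A$ and to $B^{-1}$, obtaining $A_{0}$ with weights $a_{v}$ and $B_{0}^{-1}$ with weights $b_{v}$. The mean of $\sum_{v}a_{g(v)}b_{v}$ is $\mu=\frac{1}{n}(\sum_{v}a_{v})(\sum_{v}b_{v})\leq n$, and
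\begin{equation}\label{mu}
\mu\log n\leq\frac{(\log|A|+n)(\log|B|+n)}{n\log n}\leq\alpha\log|B|+3n.
\end{equation}
Call $g$ \textit{good} if $\sum_{v}a_{g(v)}b_{v}\leq\mu+1$. By Markov's inequality this happens with probability at least $1/(n+1)$.

Put $m=\lceil\log n\rceil$. Let $J(g)$ be the number of quadruples with $x,x'\in A_{0}$ and $y,y'\in B_{0}$ such that $x^{-1}x'$ is $m$-long and $xgy=x'gy'$. The equation is equivalent to
\begin{equation}\label{collision}
x^{-1}x'=g(yy'^{-1})g^{-1}.
\end{equation}
Let $S'$ and $S$ be the sets of points moved by $x^{-1}x'$ and by $yy'^{-1}$. If (\ref{collision}) holds for some good $g$, then $S'=g(S)$, and
$$a(S')+b(S)-|S|=\sum_{v\in S}(a_{g(v)}+b_{v}-1)\leq\sum_{v\in S}a_{g(v)}b_{v}\leq\mu+1.$$
Fix one of the at most $4^{n}$ pairs $(S,S')$ arising in this way. Since $x,x'$ agree outside $S'$ and $y^{-1},y'^{-1}$ agree outside $S$, there are at most $|A_{0}||B_{0}|n^{a(S')+b(S)}$ quadruples with these two sets. An $m$-long permutation has at most $n/m$ non-trivial cycles, and $n^{n/m}\leq e^{n}$. By (\ref{class}), each of these quadruples with $x^{-1}x'$ $m$-long satisfies (\ref{collision}) with probability at most $2e^{2n}n^{-|S|}$. Therefore
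$$\E\big(1_{g\text{ is good}}\,J(g)\big)\leq e^{O(n)}n^{\mu}|A_{0}||B_{0}|.$$
By Markov's inequality again, $J(g)\leq e^{O(n)}n^{\mu}|A_{0}||B_{0}|$ with probability at least $1/(2n+2)$.

Fix such a $g$. For $z\in A_{0}gB_{0}$ let $F_{z}=\{x\in A_{0}:z\in xgB_{0}\}$. Lemma \ref{long} and the Cauchy--Schwarz inequality give
$$J(g)\geq m^{-2n}\sum_{z}|F_{z}|^{2}\geq m^{-2n}\frac{|A_{0}|^{2}|B_{0}|^{2}}{|A_{0}gB_{0}|}.$$
Hence $|AgB|\geq|A||B|n^{-\mu}(\log n)^{-O(n)}$ with probability at least $1/(2n+2)$, and (\ref{mu}) completes the proof.
\end{proof}

\section{Bounding the number of close pairs in simple classical groups}

In this section $G$ is a simple classical group over $\mathbb{F}_{q}$. Its natural module $V$ has dimension $n$ over $\mathbb{F}_{Q}$, where $Q=q^{2}$ in the unitary case and $Q=q$ otherwise. Orthogonal groups of odd dimension in characteristic $2$ are regarded as symplectic. We show that a subset of $G$ contains few pairs which are close in the rank metric.

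If $G$ is linear, put $\mathcal{G}=\mathrm{GL}(V)$ and $b=1$. Otherwise let $\mathcal{G}$ be the full isometry group of the non-degenerate bilinear or Hermitian form on $V$, and put $b=1/2$. Then $G$ embeds in the quotient of $\mathcal{G}$ by its scalars, and $|G|\leq Q^{bn^{2}+n}$. The function $\rk(x-y)$ is a bi-invariant metric on $\mathcal{G}$.

\begin{lemma}\label{triangle}
Let $r\geq1$, and let $y\in\mathcal{G}$ with $\rk(y-1)=t$. The number of $x\in\mathcal{G}$ with $\rk(x-1)=s$ and $\rk(x-y)=r$ is at most
$$Q^{b(2rn-(t+r-s)(n-t))+3r^{2}}.$$
\end{lemma}

\begin{proof}
Put $P=y-1$ and $R=x-y$. Let $i=\dim(\im P\cap\im R)$, and let $j$ be the dimension of the intersection of the annihilators of $\ker P$ and $\ker R$ in $V^{*}$. The map $P+R=x-1$ factors as $V\to\im P\oplus\im R\to V$. The first map has rank $t+r-j$, and the second has kernel of dimension $i$. This gives the well-known inequality $i+j\geq t+r-s$.

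In an $n$-dimensional space, at most $Q^{it+(r-i)n}=Q^{rn-i(n-t)}$ subspaces of dimension $r$ meet a given subspace of dimension $t$ in dimension $i$. There are at most $(r+1)^{2}\leq Q^{2r^{2}}$ pairs $(i,j)$, and at most $Q^{r^{2}}$ maps $R$ with given image and kernel. In the linear case the bound follows by choosing $\im R$ and the annihilator of $\ker R$.

In the other cases $\im(z-1)=\ker(z-1)^{\perp}$ for every $z\in\mathcal{G}$. Taking $z=y^{-1}x$ and $z=y$, we get $\im R=y((\ker R)^{\perp})$ and $\im P=y((\ker P)^{\perp})$. So $\im R$ determines $\ker R$, and $i=j\geq(t+r-s)/2$. The bound follows by choosing $\im R$ alone.
\end{proof}

\begin{lemma}\label{degree}
Let $r\geq1$, and let $\mathcal{A}$ be a non-empty subset of $\mathcal{G}$. Join $x,y\in\mathcal{A}$ if $\rk(x-y)=r$. The average degree $D$ of this graph is at most $Q^{brn+7r^{2}}|\mathcal{A}|^{r/n}$.
\end{lemma}

\begin{proof}
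Define the real number $k\geq0$ by $|\mathcal{A}|=Q^{bkn}$. Take a non-empty subgraph of minimum degree at least $D/2$. After a translation we may assume that it contains $1$. Let $m_{t}$ be the number of its vertices at distance $t$ from $1$ in the rank metric, and put $w(t)=bt(n+k-t)$.

Let $s$ be the least integer in $[0,n]$ at which $m_{s}Q^{-w(s)}$ is maximal. For $k<t\leq n$ we have $w(t)-bkn=b(t-k)(n-t)\geq0$, so $m_{t}Q^{-w(t)}\leq1=m_{0}Q^{-w(0)}$. It follows that $s\leq k$ and $m_{s}>0$.

Count the pairs $(x,y)$ of adjacent vertices of the subgraph with $\rk(x-1)=s$. By Lemma \ref{triangle} and the inequality $m_{t}\leq m_{s}Q^{w(t)-w(s)}$,
$$\frac{D}{2}\leq\sum_{|t-s|\leq r}Q^{w(t)-w(s)+b(2rn-(t+r-s)(n-t))+3r^{2}}.$$
As $w(t)-w(s)=b(t-s)(n+k-s-t)$, the exponent equals
$$b\big((t-s)(k-s)+r(n+t)\big)+3r^{2}.$$
Since $s\leq k$ and $t\leq s+r$, this is at most $br(n+k+r)+3r^{2}$. Thus $D\leq2(2r+1)Q^{br(n+k)+4r^{2}}\leq Q^{br(n+k)+7r^{2}}$.
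\end{proof}

For $c\in G$ let $\nu(c)$ be the codimension of a largest eigenspace of a lift of $c$, taken over the algebraic closure of $\mathbb{F}_{Q}$. For non-empty $A\subseteq G$ put
$$D_{r}(A)=\frac{1}{|A|}\,|\{(x,x')\in A\times A:\nu(x^{-1}x')=r\}|.$$
The result we need from this section is the following.

\begin{proposition}\label{pairs}
If $|A|\leq|G|^{\alpha}$ with $0\leq\alpha\leq1$, and $1\leq r<n/2$, then
$$D_{r}(A)\leq Q^{(1+\alpha)brn+9r^{2}}.$$
\end{proposition}

\begin{proof}
Let $\nu(c)=r$. A lift of $c$ to $\mathcal{G}$ has a unique eigenspace of dimension $n-r$, so the corresponding eigenvalue lies in $\mathbb{F}_{Q}$. If there is a form, then this eigenspace is too large to be totally isotropic, so the eigenvalue is a scalar belonging to $\mathcal{G}$. In all cases $c$ has a lift $\hat{c}\in\mathcal{G}$ with $\rk(\hat{c}-1)=r$. Hence $D_{r}(A)$ is at most the average degree in Lemma \ref{degree}, where $\mathcal{A}$ is the full preimage of $A$. Finally, $|\mathcal{A}|^{r/n}\leq(Q|A|)^{r/n}\leq Q^{\alpha brn+r+1}$.
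\end{proof}

\section{Upper bounds on product sizes in simple groups}\label{examples}

Here we give the examples announced in the introduction.

\begin{proposition}\label{counter}
Let $0<\delta<1$, let $n$ be large, and let $B$ be the class of double transpositions in $G=\Alt(n)$. There is a non-empty normal subset $A$ with $|A|\leq|G|^{\delta}$ and $|AB|=O_{\delta}(|A||B|^{1/2})$.
\end{proposition}

\begin{proof}
Let $A_{j}=\{x\in G:\ell(x)\leq2j\}$. A permutation $x$ with $\ell(x)=i$ can be written as $(u_{1}\,v_{1})\cdots(u_{i}\,v_{i})$ with $v_{1}<\cdots<v_{i}$. Hence $|A_{j}|\leq\sum_{i\leq2j}\binom{n}{i}n^{i}\leq2^{n}n^{2j}$. For $k=\lfloor\delta n/4\rfloor$ we thus have $|A_{k}|\leq|G|^{\delta}$. Since $|A_{0}|=1$, there is $j<k$ with $|A_{j+1}|\leq2^{n/k}n^{2}|A_{j}|$. Take $A=A_{j}$, and note that $AB\subseteq A_{j+1}$ and $|B|=3\binom{n}{4}$.
\end{proof}

The step of \cite{DMP} which fails is the upper bound in \cite[Proposition 2.3]{DMP}. It asserts that small classes satisfy $|x^{G}|\leq|G|^{(1+\epsilon)\ell(x)/n}$, and for a double transposition the right-hand side is at most $n^{2+2\epsilon}$. This does not affect the argument of \cite{DMP} for groups of Lie type.

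The next two examples show that $1-\alpha$ cannot be increased in Theorem \ref{main} or in Theorem \ref{alt}(ii). Fix $0<\alpha<1$ and let $n\to\infty$.

Let $G=\mathrm{SL}_{n}(2)$ and $k=\lfloor\alpha n\rfloor$. Let $A$ be the pointwise stabilizer of a subspace of codimension $k$, so that $|A|=|G|^{\alpha+o(1)}$. Fix a non-zero vector $v$, and let $B$ be the group of the $2^{n-1}=|G|^{o(1)}$ maps $u\mapsto u+f(u)v$, where $f\in V^{*}$ and $f(v)=0$. Every conjugate of $B$ meets $A$ in at least $2^{k-1}$ elements. So $|AB^{g}|\leq2^{n-k}|A|=|A||B|^{1-\alpha+o(1)}$ for all $g$.

Let $G=\Alt(n)$, and split the points into $k=\lfloor n^{1-\alpha}\rfloor$ blocks whose sizes differ by at most one. Let $A$ be the subgroup preserving each block, so that $|A|=|G|^{\alpha+o(1)}$. Let $B=\Alt(m)$ with $m=\lfloor\beta n\rfloor$, for a fixed $0<\beta<1$. If $B^{g}$ moves $m_{i}$ points of the $i$-th block, then by convexity
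$$2|A\cap B^{g}|\geq\prod_{i}m_{i}!\geq(m/ek)^{m}=|B|^{\alpha+o(1)}.$$
Again $|AB^{g}|\leq|A||B|^{1-\alpha+o(1)}$ for all $g$.

\section{Proofs of Theorems \ref{main} and \ref{alt}}

We collect the known facts needed for Theorem \ref{main}. Part (a) follows from \cite[Proposition 2.2]{GPSz}, as noted in \cite[Lemma 4.1]{DMP}. Part (b) is the lower bound in \cite[Proposition 3.4]{LSS}, in our notation. Part (c) is the main theorem of Larsen and Tiep \cite{LT}, and part (d) follows from \cite[Theorem 1.1]{LS}.

\begin{proposition}\label{known}
Let $G$ be a finite simple group of Lie type, and let $1\neq c\in G$.
\begin{enumerate}[\rm(a)]
\item If $G$ has untwisted Lie rank $l$, then $|c^{G}|\geq|G|^{1/(16l)}$.
\item For every $\eta>0$ there is $\gamma=\gamma(\eta)>0$ such that, if $G$ is classical and $|c^{G}|\leq|G|^{\gamma}$, then $|c^{G}|\geq Q^{(2-\eta)bn\nu(c)}$.
\item There is an absolute constant $c_{0}>0$ such that every irreducible character $\chi$ of $G$ satisfies $|\chi(c)|\leq\chi(1)^{1-c_{0}\log|c^{G}|/\log|G|}$.
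\item If $|G|$ is large enough, then $\sum_{\chi\in\mathrm{Irr}(G)}\chi(1)^{-2}\leq2$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\alpha\leq1-\epsilon$ and $|B|\geq2$. In particular $|G|\geq2^{1/\delta}$ is as large as we wish. Put $\eta=\epsilon/6$, $\theta=\alpha+5\eta<1$ and $\xi=(2^{\eta}-1)/2$.

We start from the second moment argument used in \cite{GLPS,Lifshitz}. The expected number of solutions of $xgy=x'gy'$ with $x,x'\in A$ and $y,y'\in B$ is $|A||B|\Gamma$, where
$$\Gamma=\frac{1}{|B|}\sum_{y,y'\in B}p_{A}(yy'^{-1}).$$
By the Cauchy--Schwarz inequality, $|AgB|\geq|A||B|/\Gamma$ for some $g$. So it suffices to show that $\Gamma\leq|B|^{\alpha+\epsilon}$. The pairs with $y=y'$ contribute $1$. Let $\gamma>0$ be small in terms of $\eta$. Call $c\neq1$ \textit{small} if $|c^{G}|\leq|G|^{\gamma}$, and \textit{large} otherwise.

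Suppose that small elements exist. By Proposition \ref{known}(a), $G$ is then classical and $n$ is large in terms of $\eta$. Put $T=Q^{bn}\geq2^{n/2}$, so that $\sum_{r\geq1}T^{-\eta r}\leq\xi$. Let $c$ be small and $r=\nu(c)$. Proposition \ref{known}(b) gives
$$T^{(2-\eta)r}\leq|c^{G}|\leq|G|^{\gamma}\leq T^{2\gamma n}.$$
Taking $\gamma\leq\eta/36$, we get $r\leq\eta n/18$, and so $Q^{9r^{2}}\leq T^{\eta r}$. For $\delta\leq\eta$, Proposition \ref{pairs} yields
$$p_{A}(c)\leq\frac{D_{r}(A)}{|c^{G}|}\leq T^{-(1-\alpha-2\eta)r}\qquad\text{and}\qquad D_{r}(B)\leq T^{(1+2\eta)r}.$$
Trivially $D_{r}(B)\leq|B|$ as well, whence
$$D_{r}(B)\leq|B|^{\theta}\,T^{(1+2\eta)(1-\theta)r}\leq|B|^{\theta}\,T^{(1-\alpha-3\eta)r}.$$
Since $\nu(yy'^{-1})=\nu(y'^{-1}y)$, the pairs with $yy'^{-1}$ small contribute at most $|B|^{\theta}\sum_{r\geq1}T^{-\eta r}\leq\xi|B|^{\theta}$ to $\Gamma$.

Now let $c$ be large. Apply Lemma \ref{spectral}, where $\Sigma$ is the set of irreducible characters of degree at most $|G|^{\eta}$. By Proposition \ref{known}(d), $\sum_{\chi\in\Sigma}\chi(1)^{2}\leq2|G|^{4\eta}$. As $|A|\leq|G|^{1-6\eta}$, Proposition \ref{known}(c) gives
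$$p_{A}(c)\leq2|G|^{-2\eta}+|G|^{-c_{0}\gamma\eta}.$$
The pairs with $yy'^{-1}$ large contribute at most $|G|^{\delta}$ times this quantity, which is at most $\xi$ if $\delta$ is small enough.

Altogether $\Gamma\leq1+\xi+\xi|B|^{\theta}\leq2^{\eta}|B|^{\theta}\leq|B|^{\alpha+\epsilon}$, as required.
\end{proof}

For Theorem \ref{alt}(i) we follow \cite{GPSSz,DMP} in using a Pl\"unnecke-type inequality to replace $B$ by a long product. For normal $B$ the next statement is \cite[Theorem 4.3]{GPSSz}. The proof is the argument of Petridis \cite{Petridis}, applied to an average over conjugates.

\begin{proposition}\label{plunnecke}
Let $A$ and $B$ be non-empty subsets of a finite group $G$, and put $K=\E|AB^{g}|/|A|$. There is a non-empty $X\subseteq A$ such that $\E|XB^{g_{1}}\cdots B^{g_{k}}|\leq K^{k}|X|$ for all $k\geq1$, where $g_{1},\ldots,g_{k}$ are independent and uniform in $G$.
\end{proposition}

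\begin{proof}
The function $f(S)=\E|SB^{g}|$ on subsets of $G$ is submodular. Also $f(Sc)=f(S)$ for all $c\in G$, because $|ScB^{g}|=|SB^{gc^{-1}}|$. Choose a non-empty $X\subseteq A$ minimizing $K_{0}=f(X)/|X|$, so that $K_{0}\leq K$. The submodular function $h(S)=f(S)-K_{0}|S|$ vanishes at each set $Xc$ and is non-negative on its subsets. Hence
$$h(S\cup Xc)\leq h(S)+h(Xc)-h(S\cap Xc)\leq h(S)$$
for all $S$ and $c$. It follows that $h(XW)\leq0$, and so $\E|XWB^{g}|\leq K|XW|$, for every $W\subseteq G$. Now use induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alt}]
Parts (ii) and (iii) follow from Propositions \ref{large} and \ref{small}. For (i) we may assume that $|B|\geq2$. Let $\delta$ be given by Proposition \ref{small} for $\epsilon/2$, and put $k=\max\{1,\lfloor\delta\log|G|/\log|B|\rfloor\}$. Then $|B|^{k}\geq|G|^{\delta/2}$.

Let $W=B^{g_{1}}\cdots B^{g_{k}}$, with the $g_{i}$ independent and uniform. We claim that
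\begin{equation}\label{self}
\E\log|W|\geq\frac{1-\epsilon}{2}\,k\log|B|.
\end{equation}
This is clear if $k=1$. If $k>1$, then every partial product has size at most $|B|^{k}\leq|G|^{\delta}$, and (\ref{self}) follows by applying Proposition \ref{small} to one factor at a time.

Take $K$ and $X$ as in Proposition \ref{plunnecke}. If $g$ is independent of $W$, then $W^{g}$ has the same distribution as $W$. Since $|X|\leq|G|^{\alpha}$, Proposition \ref{large}, Jensen's inequality and (\ref{self}) give
$$K^{k}\geq\frac{\E|XW^{g}|}{|X|}\geq(\log n)^{-Cn}\,\E|W|^{1-\alpha}\geq(\log n)^{-Cn}|B|^{k(1-\alpha)(1-\epsilon)/2}.$$
For large $n$ we have $(\log n)^{Cn}\leq|G|^{\epsilon\delta/4}\leq|B|^{k\epsilon/2}$. Thus $K\geq|B|^{(1-\alpha)/2-\epsilon}$, and $|AB^{g}|\geq K|A|$ for some $g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{all}]
For groups of Lie type, apply Theorem \ref{main} with $\epsilon/2$ and take $\delta\leq\epsilon/2$. For alternating groups of large enough degree, apply Theorem \ref{alt}(iii). By the classification only finitely many groups remain. After decreasing $\delta$ they all satisfy $|G|^{\delta}<2$, and then the statement is trivial for them.
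\end{proof}

\begin{thebibliography}{30}

\bibitem{Cibulka} J. Cibulka, Maximum size of reverse-free sets of permutations. \emph{SIAM J. Discrete Math.} \textbf{27} (2013), 232--239.

\bibitem{DMP} D. Dona, A. Mar\'oti, L. Pyber, Growth of products of subsets in finite simple groups. arXiv:2401.12128.

\bibitem{FS} V. F\'eray, P. \'Sniady, Asymptotics of characters of symmetric groups related to Stanley character formula. \emph{Ann. of Math. (2)} \textbf{173} (2011), 887--906.

\bibitem{GLPS} N. Gill, N. Lifshitz, L. Pyber, E. Szab\'o, Initiating the proof of the Liebeck--Nikolov--Shalev conjecture. arXiv:2408.07800.

\bibitem{GPSSz} N. Gill, L. Pyber, I. Short, E. Szab\'o, On the product decomposition conjecture for finite simple groups. \emph{Groups Geom. Dyn.} \textbf{7} (2013), 867--882.

\bibitem{GPSz} N. Gill, L. Pyber, E. Szab\'o, A generalization of a theorem of Rodgers and Saxl for simple groups of bounded rank. \emph{Bull. Lond. Math. Soc.} \textbf{52} (2020), 464--471.

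\bibitem{KW} D. J. Kleitman, K. J. Winston, On the number of graphs without $4$-cycles. \emph{Discrete Math.} \textbf{41} (1982), 167--172.

\bibitem{LT} M. Larsen, P. H. Tiep, Uniform character bounds for finite classical groups. \emph{Ann. of Math. (2)} \textbf{200} (2024), 1--70.

\bibitem{LNS} M. W. Liebeck, N. Nikolov, A. Shalev, Product decompositions in finite simple groups. \emph{Bull. Lond. Math. Soc.} \textbf{44} (2012), 469--472.

\bibitem{LSS} M. W. Liebeck, G. Schul, A. Shalev, Rapid growth in finite simple groups. \emph{Trans. Amer. Math. Soc.} \textbf{369} (2017), 8765--8779.

\bibitem{LS} M. W. Liebeck, A. Shalev, Fuchsian groups, finite simple groups and representation varieties. \emph{Invent. Math.} \textbf{159} (2005), 317--367.

\bibitem{Lifshitz} N. Lifshitz, Completing the proof of the Liebeck--Nikolov--Shalev conjecture. arXiv:2408.10127.

\bibitem{MT} F. McSherry, K. Talwar, Mechanism design via differential privacy. \emph{Proc. 48th IEEE Symposium on Foundations of Computer Science} (2007), 94--103.

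\bibitem{Petridis} G. Petridis, New proofs of Pl\"unnecke-type estimates for product sets in groups. \emph{Combinatorica} \textbf{32} (2012), 721--733.

\end{thebibliography}
\end{document}
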